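# A short combinatorial proof of the approximation theorem for directed buy-at-bulk spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorescu, Kumar and Lin gave a randomized $\tilde O(n^{4/5+\varepsilon})$-approximation for unit-demand directed buy-at-bulk spanners with polynomially bounded, possibly negative, integer lengths. We give a short proof from first principles. The algorithm is deterministic, uses no linear programming, and needs no subroutine beyond shortest paths. It consists of a one-pass greedy procedure on a tree, a simultaneous binary search, and a voting rule. As an optional addition, replacing the voting rule by a known rounding argument improves the ratio to $O(n^{2/3+\varepsilon})$.

## 1. Introduction

Let $G=(V,E)$ be a simple digraph with $n\ge2$ vertices. Each edge has a *setup cost* $\sigma(e)\in\mathbb Q_{\ge0}$, a *per-use cost* $\delta(e)\in\mathbb Q_{\ge0}$, and an integer *length* $\ell(e)$ with $|\ell(e)|\le \mathrm{poly}(n)$. No cycle has negative length. We extend $\sigma,\delta,\ell$ additively to walks and edge sets. "Shortest" always refers to $\ell$.

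A *request* is a triple $(s_i,t_i,L_i)$, where the budget $L_i$ may have either sign. A walk is *feasible* for it if it goes from $s_i$ to $t_i$ and has length at most $L_i$. A *routing* of a set $S$ of requests gives each $i\in S$ a feasible walk $P_i$. Its cost is
$$\sigma\Big(\bigcup_{i\in S}E(P_i)\Big)+\sum_{i\in S}\delta(P_i).$$
In the *unit-demand buy-at-bulk spanner* problem we are given $k\le n^2$ requests, each having a feasible path. We want to route all of them at minimum cost, denoted $\mathrm{OPT}$.

**Theorem 1.** For every constant $\varepsilon>0$, this problem has a deterministic polynomial-time $O(n^{4/5+\varepsilon})$-approximation.

This implies the main theorem of Grigorescu, Kumar and Lin [12, Theorem 1.3], which gives ratio $\tilde O(n^{4/5+\varepsilon})$ by a randomized algorithm that is feasible with high probability.

### Previous work

The exponent $4/5$ was first obtained for directed Steiner forest ($\delta=\ell=0$) by Feldman, Kortsarz and Nutov [10]. Antonakopoulos [1] added per-use costs. Grigorescu, Kumar and Lin added lengths [11], and then both [12]. For directed Steiner forest itself, the best known ratios are $O(n^{2/3+\varepsilon})$ [3] and $O(k^{1/2+\varepsilon})$ [6].

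I know of no proof of the theorem of [12] other than the original, and of no better ratio in terms of $n$. The related later papers [8, 13] still find length-constrained junction trees by linear programming.

### What is new

The main contribution is the proof of Theorem 1, which is complete in Sections 2–5. It compares with the original as follows.

| Ingredient of [12] | Replacement |
|---|---|
| Approximation scheme for multi-resource shortest paths with negative consumption | One combined weight and Dijkstra's algorithm |
| Junction trees, via the height reduction of [4] and the label cover LP and group Steiner rounding of [9] | Greedy procedure and binary search, proved in full (Lemmas 4–6) |
| Separate sampling algorithm for pairs with large local graphs | Averaging, used only in the analysis (Lemma 7) |
| Exponential-size LP, ellipsoid method with approximate separation, randomized rounding, counting of anti-spanners | Buy every edge that gets enough votes (Lemma 8) |
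| A $k^{1/2+\varepsilon}$-approximation for the last pairs | Not needed |

Sections 6 and 7 give two further results. Neither is used for Theorem 1.

**Theorem 2.** For every constant $\varepsilon>0$, the unit-demand problem has a randomized polynomial-time algorithm whose output is always feasible and, with probability at least $1-1/n$, costs $O(n^{2/3+\varepsilon})\,\mathrm{OPT}$.

This improves the exponent in [11, 12] and matches the bound for directed Steiner forest.

With *demands* $d_i\in\mathbb Z_{\ge0}$, the term $\delta(P_i)$ in the cost becomes $d_i\delta(P_i)$. Put $g=\log_2(2+\max_i d_i)$.

**Theorem 3.** For every constant $\varepsilon>0$, the problem with demands has a deterministic polynomial-time $O(g\,k^{1/2+\varepsilon})$-approximation. If all sources coincide, the ratio is $O(g\,k^{\varepsilon})$.

For arbitrary rational lengths, nonzero budgets and $\theta>0$, the same cost bounds hold with paths of length at most $L_i+\theta|L_i|$. The running time is then polynomial in the input size, $1/\theta$, $\eta$ and $\xi$, where
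$$L_{\min}=\min_i|L_i|,\qquad \eta=\max\{0,-\min_e\ell(e)\}/L_{\min},\qquad \xi=\max_i|L_i|/L_{\min}.$$

This recovers the companion result [12, Theorem 1.4] for polynomially bounded demands. That statement shows no dependence on the demands, and for huge demands I prove it only with the factor $g$. Section 7 shows that removing $g$ from the single-source bound would give a $k^\varepsilon$-type approximation for directed Steiner forest.

### Borrowed ideas

Greedy covering by junctions comes from [6, 7], and the thick/thin dichotomy with its exponents from [10]. Lemmas 4 and 5 are variants of the recursive greedy method and height reduction of [5, 15]. The length-expanded graph is used in [9, 12], and [9] splits length budgets at a median of an LP solution. Combining two weights into one is standard [14]. The voting rule is in the spirit of frequency-based covering algorithms [2]. Section 6 uses the arborescence count of [3], and Section 7 uses the junction star-trees of [10].

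## 2. Preliminaries

Let $\mathrm{opt}(S)$ be the minimum cost of routing $S$, or $\infty$ if there is no routing. The *density* of a routing of $S\neq\emptyset$ is its cost divided by $|S|$.

The cost of a family of walks does not increase if we drop walks or pass to subwalks. If we unite two families, or concatenate their walks in pairs, the cost is at most the sum of the two costs. Deleting a cycle from a walk increases neither cost nor length. So we may construct walks and make them simple at the end, and we take optimal routings to consist of simple paths.

Fix a constant integer $h\ge1$ and put
$$b=\lceil k^{1/h}\rceil,\qquad \kappa=1+\lceil\log_2k\rceil,\qquad W=n\max_e|\ell(e)|.$$
Every simple path has length in $[-W,W]$. Every set of requests below has at most $k$ members.

**Cheap walks.** Given a *price* $\lambda>0$ and a number $q>0$, call a walk $P$ *$q$-cheap* if
$$\sigma(P)/q+\delta(P)\le4\lambda .$$
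The left side is what each user pays when $q$ users share $P$. Subwalks of $q$-cheap walks are $q$-cheap. Let $Q_q(u,v)$ be a fixed shortest $q$-cheap walk from $u$ to $v$, if one exists. We take $Q_q(u,u)$ to be empty.

To compute these walks, form the *expanded graph*. Its vertices are the pairs $(v,a)$ with $v\in V$ and $a\in\mathbb Z\cap[-W,W]$. Its edges are $(v,a)\to(w,a+\ell(vw))$ for $vw\in E$. Run Dijkstra's algorithm from $(u,0)$ with the nonnegative weights $\sigma/q+\delta$, and take the least $a$ for which $(v,a)$ is within distance $4\lambda$.

## 3. Requests with a common source

Our first goal is to serve some requests at a small cost each, and leave unserved only requests that are expensive in every solution. We start with trees.

Let $T$ be a rooted tree with nonnegative edge costs, in which each leaf *serves* a given set of requests. A subtree containing the root serves every request served by a leaf of $T$ that it contains.

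**Lemma 4.** Let $T$ have height at most $h$. Given a set $U$ of requests and $\mu>0$, we can find in polynomial time a set $C\subseteq U$ and a subtree serving $C$ such that:

- (a) this subtree costs at most $h\mu|C|$;
- (b) every subtree serving a set $S\subseteq U\setminus C$ costs at least $\mu|S|$.

*Proof.* We use induction on the height. If the root is a leaf, let $C$ consist of all requests of $U$ that it serves.

Otherwise start with $C=\emptyset$ and visit the children $y$ of the root in any order. Let $c_y$ be the cost of the edge to $y$. Recurse on the tree rooted at $y$ and the current set $U\setminus C$, obtaining a set $C_y$. If $c_y\le\mu|C_y|$, *keep* the edge and the returned subtree, and add $C_y$ to $C$. Otherwise discard them.

A kept branch costs at most $\mu|C_y|+(h-1)\mu|C_y|$, and the kept sets $C_y$ are disjoint. This proves (a).

For (b), take a subtree serving $S$, and partition $S$ into sets $S_y$ served by its branches. All of $S_y$ was passed to the recursive call at $y$. So, by induction, the part below $y$ costs at least $\mu|S_y\setminus C_y|$. Also $c_y\ge\mu|S_y\cap C_y|$: the intersection is empty if $y$ was kept, and $c_y>\mu|C_y|$ otherwise. Summing over the branches gives (b). ∎

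**Lemma 5.** Put $\beta=9h^2b\kappa$. Let $U$ be a set of requests with a common source, or with a common sink. Given a price $\lambda>0$, we can find in polynomial time a set $C\subseteq U$ and a routing of $C$ of cost at most $\beta\lambda|C|$, such that
$$\mathrm{opt}(S)\ge\lambda|S|\quad\text{for every }S\subseteq U\setminus C. \tag{1}$$

*Proof.* By reversing the edges if necessary, assume a common source $r$. Write $Q^j$ for $Q_{b^j}$.

*Algorithm.* Build a tree $T$ whose nodes are vertex sequences $(v_h,\dots,v_j)$ with $v_h=r$. For $j\ge1$, this node has a child $(v_h,\dots,v_j,v)$ whenever $Q^j(v_j,v)$ exists. The edge to that child costs $\sigma(Q^j(v_j,v))$. The tree has $O(n^h)$ nodes. A leaf $(v_h,\dots,v_0)$ serves the requests for which the walk
$$Q^h(v_h,v_{h-1})\cdots Q^1(v_1,v_0)$$
is feasible.

Apply Lemma 4 with $\mu=5hb\kappa\lambda$, and route $C$ along the walks of the chosen leaves. The setup cost is at most $h\mu|C|$, and each walk has per-use cost at most $4h\lambda$. The total is at most $\beta\lambda|C|$.

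*Proof of (1).* Suppose $S\subseteq U\setminus C$ has a routing of cost less than $\lambda|S|$, and let $H$ be its edge set. More than half of its walks have $\delta\le2\lambda$. Let $S'$ be the set of their requests and $m=|S'|$. Then $\sigma(H)<2\lambda m$. We find a subtree of $T$ that serves $S'$ at cost less than $\mu m$, contradicting Lemma 4(b).

For each vertex $v$, let $R_v$ be a shortest path among the simple $r$–$v$ paths in $H$ with $\delta\le2\lambda$, if there is one. It exists for the sinks of $S'$. If it exists for $v$, it exists for every vertex of $R_v$.

Let $X_0$ be the set of sinks of $S'$. For $j=1,\dots,h$, we give each $v\in X_{j-1}$ a *parent* $u$ on $R_v$, and let $X_j$ be the set of these parents. We will ensure that
$$\sigma(R_v[u,v])\le2\lambda b^j,\qquad |X_j\setminus\{r\}|\le\kappa m/b^j. \tag{2}$$
The size bound also holds for $j=0$, and always $|X_j|\le m$.

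If $\sigma(R_v)\le2\lambda b^j$, the parent of $v$ is $r$. For each other $v\in X_{j-1}$, take the minimal suffix of $R_v$ with $\sigma>2\lambda b^j$. It carries more than a fraction $p=b^j/m$ of $\sigma(H)$. In particular, such suffixes exist only if $p<1$, so $X_h=\{r\}$.

By averaging, any nonempty family of these suffixes has an edge common to more than a fraction $p$ of its members. Choosing such edges greedily hits all the suffixes with at most $1+(\ln m)/p\le\kappa/p$ edges. Let the parent of $v$ be the head of a chosen edge in its suffix. Since the suffix was minimal, (2) holds.

Now let $u$ be the parent of $v\in X_{j-1}$. Both $R_v[r,u]$ and $R_v[u,v]$ have $\delta\le2\lambda$. So the first is a candidate for $R_u$, and by (2) the second is $b^j$-cheap. Hence $Q^j(u,v)$ exists and
$$\ell(R_u)+\ell(Q^j(u,v))\le\ell(R_v).$$
Thus, for $i\in S'$, the chain of parents of $t_i$ defines a leaf of $T$. Summing the inequality along the chain shows that its walk has length at most $\ell(R_{t_i})\le L_i$. So the leaf serves $i$.

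The subtree spanned by the root and these leaves has one edge for each $j$ and each $v\in X_{j-1}$. That edge costs at most $4\lambda b^j$, and costs nothing if $v=r$. By (2), the subtree costs at most
$$\sum_{j=1}^h\frac{\kappa m}{b^{j-1}}\cdot4\lambda b^j=4hb\kappa\lambda m<\mu m. \qquad ∎$$

## 4. Junctions by binary search

A *junction at $r$* is a routing of a nonempty set in which every walk visits $r$. Unlike [12], we do not require the walks to form two arborescences. Optimal paths need not do so: one request may need a short route with high per-use cost, while others take a long free route to the same vertex.

If we knew how each request divides its budget before and after $r$, we could use Lemma 5 on each side. We look for all these divisions at once by binary search. Property (1) guarantees that few searches take a wrong turn.

Let $J$ be the number of binary digits of $2W+1$. Put $N=4J\kappa$ and $\gamma=12\beta N$.

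**Lemma 6.** Given a set $U$ of requests, a vertex $r$ and a price $\lambda>0$, a polynomial-time algorithm either fails or routes a nonempty subset of $U$ with density at most $\gamma\lambda$. It does not fail if some subset of $U$ has a junction at $r$ of density at most $\lambda$.

*Proof.* Each $i\in U$ keeps an interval of integers $I_i$, initially $\{-W,\dots,W\}$. Let $A=\{i:I_i\ne\emptyset\}$. Perform the following round up to $N$ times, while $A\neq\emptyset$. Fail if no round returns.

1. For $i\in A$, let $x_i$ be a median element of $I_i$. Apply Lemma 5 with price $3N\lambda$ to the *in-requests* $(s_i,r,x_i)$, and separately to the *out-requests* $(r,t_i,L_i-x_i)$.
2. If at least half of $A$ is served on both sides, concatenate the two walks of each such request and return them.
3. Otherwise update each $I_i$ with $i\in A$. If the in-request was not served, delete all values $\le x_i$. If the out-request was not served, delete all values $\ge x_i$.

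A returned routing costs at most $2\beta\cdot3N\lambda|A|$ and serves at least $|A|/2$ requests. So its density is at most $\gamma\lambda$.

Suppose that $S\subseteq U$ has a junction at $r$ of cost at most $\lambda|S|$, but the algorithm fails. We derive two contradictory statements.

*The set $A$ ends up empty.* Each round shrinks more than $|A|/2$ intervals, each to at most half its size. An interval can shrink at most $J$ times. Suppose $|A|=a$ at some point and $|A|>a/2$ after $4J$ further rounds. Then those $a$ intervals have shrunk more than $4J\cdot a/4=Ja$ times in total, which is impossible. So $|A|$ at least halves every $4J$ rounds, and ends at most $k/2^\kappa<1$.

*The set $A$ never becomes empty.* Split each walk of the junction at $r$ and delete cycles from both parts. The first parts together cost at most $\lambda|S|$, and so do the second parts. For $i\in S$, let $a_i\in[-W,W]$ be the length of the first part. The second part has length at most $L_i-a_i$.

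If the first deletion rule removes $a_i$ from $I_i$, then $a_i\le x_i$. The first part is then feasible for an unserved in-request. By (1), in one round this happens for at most $\lambda|S|/(3N\lambda)=|S|/(3N)$ indices $i\in S$.

If the second rule removes $a_i$, then $L_i-a_i\le L_i-x_i$. The second part is then feasible for an unserved out-request, and the same bound holds. In $N$ rounds, therefore, at most $2|S|/3$ of the values $a_i$ are removed. Some interval stays nonempty. ∎

## 5. Proof of Theorem 1

Let $U$ be a set of $m\ge1$ input requests, and let $\lambda>0$ satisfy $\mathrm{opt}(U)\le\lambda m$. For the analysis, fix an optimal routing $(P_i)_{i\in U}$ with edge set $H$.

Let $\alpha,\tau$ be positive integers with $\alpha^2\tau\ge n^2$. Put $q=m/\alpha$. In this section "cheap" means $q$-cheap, and $Q=Q_q$. For $i\in U$, compute
$$V_i=\{v:\ Q(s_i,v)\text{ and }Q(v,t_i)\text{ exist and have total length at most }L_i\}.$$
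If $P_i$ is cheap, then so are its subpaths, and hence all its vertices lie in $V_i$. Call $i$ *thin* if $|V_i|\le\tau$. Call it *good* if it is thin and $P_i$ is cheap.

**Lemma 7.** Some subset of $U$ has a junction of density at most $40\alpha\lambda$, or at least $m/2$ requests are good.

*Proof.* If some vertex lies on at least $q$ of the paths $P_i$, these form a junction of density at most $\lambda m/q=\alpha\lambda$. Otherwise every edge lies on fewer than $q$ of them, so
$$\sum_{i\in U}\big(\sigma(P_i)/q+\delta(P_i)\big)\le\mathrm{opt}(U)\le\lambda m.$$
Thus at most $m/4$ of the paths are not cheap. If also at most $m/4$ requests are not thin, then at least $m/2$ are good.

In the remaining case, some vertex $v$ lies in $z>m\tau/(4n)$ of the sets $V_i$. Route these $z$ requests along $Q(s_i,v)\,Q(v,t_i)$. This junction uses at most $2n$ distinct cheap walks. Its setup cost is at most $2n\cdot4\lambda q$, and each request has per-use cost at most $8\lambda$. Its density is at most
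$$\frac{8n\lambda q}{z}+8\lambda\le\frac{32n^2\lambda}{\alpha\tau}+8\lambda\le40\alpha\lambda. \qquad ∎$$

**Lemma 8.** If at least $m/2$ requests are good, we can route a nonempty subset of $U$ with density at most $20\tau^2\lambda$ in polynomial time.

*Proof.* Each thin request $i$ votes for every edge with both ends in $V_i$. Let $\nu(e)$ be the number of votes for $e$, and put
$$F=\{e:\ \sigma(e)\le4\lambda\,\nu(e)\}.$$
There are at most $m\tau^2$ votes, so $\sigma(F)\le4\lambda m\tau^2$.

A good request $i$ votes for every edge of $P_i$. Hence the number of good requests with $P_i\not\subseteq F$ is at most
$$\sum_{e\in H\setminus F}\nu(e)\le\frac{\sigma(H)}{4\lambda}\le\frac m4.$$
So at least $m/4$ requests have a feasible cheap path in $F$. Route all requests that have one, by computing shortest cheap walks in $(V,F)$. The density is at most $16\tau^2\lambda+4\lambda$. ∎

**Proof of Theorem 1.** Take $\tau=\lceil n^{2/5}\rceil$ and $\alpha=\tau^2$. Scale all costs by a common factor to make them integers. First route every request that has a feasible path of cost zero. Every nonempty set $U$ of remaining requests then satisfies
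$$1\le\mathrm{opt}(U)\le M:=\sigma(E)+k\delta(E).$$

While the set $U$ of unrouted requests has size $m\ge1$, do the following.

1. For each $\lambda=2^j/m$ with $0\le j\le\lceil\log_2M\rceil$, run the procedure of Lemma 8, and run Lemma 6 at every vertex with price $40\alpha\lambda$.
2. Among the nonempty routings found, keep one of least density and remove its requests from $U$.

One of the tested values satisfies $\mathrm{opt}(U)\le\lambda m\le2\,\mathrm{opt}(U)\le2\,\mathrm{OPT}$. By Lemmas 6–8, a routing is found, and the one kept has density at most $80\alpha\gamma\,\mathrm{OPT}/m$.

Charge its cost equally to its requests. The request that is $j$-th from last to be routed has $m\ge j$, so it is charged at most $80\alpha\gamma\,\mathrm{OPT}/j$. Since $\gamma=O(n^{2/h}\log^3n)$, the total cost is at most
$$80\alpha\gamma(1+\ln k)\,\mathrm{OPT}=O(n^{4/5+2/h}\log^4n)\,\mathrm{OPT}.$$
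Choose $h>2/\varepsilon$. All steps are deterministic and take polynomial time. ∎

## 6. The exponent 2/3

Keep the notation of Section 5. At the price of one linear program, the factor $\tau^2$ in Lemma 8 drops to $\tau\log n$.

The rounding argument of [3] controls only one additive quantity along a path, whereas we have both length and per-use cost. However, a simple path inside a thin set $V_i$ has fewer than $\tau$ edges, and we can afford to lose a factor $\tau$. So it is enough to bound the per-use cost edge by edge.

**Lemma 9.** If at least $m/2$ requests are good, a randomized polynomial-time algorithm routes, with probability at least $1/4$, a nonempty subset of $U$ with density $O(\tau\lambda\log n)$.

*Proof.* We may assume $s_i\neq t_i$ for all $i$, since otherwise an empty walk gives density zero. For thin $i$, let $E_i$ be the set of edges $e$ with both ends in $V_i$ and $\delta(e)\le4\lambda$. If $i$ is good, then $P_i\subseteq E_i$.

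Solve the following polynomial-size LP.

- Choose capacities $x_e\ge0$ with $\sum_e\sigma(e)x_e\le\lambda m$.
- For each thin $i$, send a flow of value $y_i\in[0,1]$ in the expanded graph from $(s_i,0)$ to $\{(t_i,a):a\le L_i\}$. This flow uses only copies of edges $e\in E_i$, and its total on the copies of $e$ is at most $x_e$.
- Maximize $\sum_iy_i$.

The paths of the good requests show that the optimum is at least $m/2$. So at least $m/4$ requests have $y_i\ge1/4$. Let $K=\lceil4(\tau+4)\ln n\rceil$, and put each edge into $F$ independently with probability $\min\{1,Kx_e\}$.

Fix $i$ with $y_i\ge1/4$. Consider an out-arborescence rooted at $s_i$ in $(V_i,E_i)$, not necessarily spanning. There are at most $n^\tau$ of these, since each non-root vertex chooses a parent or is absent. Let $d(v)$ be the length of its path to $v$, or $\infty$ if $v$ is absent. Put
$$B=\{uv\in E_i:\ d(u)+\ell(uv)<d(v)\}.$$
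An $s_i$–$t_i$ walk in $E_i\setminus B$ has length at least $d(t_i)$. So if $d(t_i)>L_i$, then $B$ meets every feasible walk in $E_i$. In that case $\sum_{e\in B}x_e\ge1/4$, and
$$\Pr[F\cap B=\emptyset]\le e^{-K/4}\le n^{-\tau-4}.$$

By a union bound, with probability at least $1-n^{-2}\ge3/4$, the set $F$ meets all these sets $B$ for all such $i$. Suppose it does. A shortest-path arborescence of $F\cap E_i$ from $s_i$ has $F\cap B=\emptyset$, so it must have $d(t_i)\le L_i$.

Route every thin request $i$ that has a feasible simple path in $F\cap E_i$. There are at least $m/4$ of them, and each has per-use cost at most $4\lambda\tau$. By Markov's inequality, $\sigma(F)\le2K\lambda m$ with probability at least $1/2$. So with probability at least $1/4$ the density is at most $(8K+4\tau)\lambda$. ∎

**Proof of Theorem 2.** In the algorithm for Theorem 1, take $\alpha=\tau=\lceil n^{2/3}\rceil$ and replace Lemma 8 by $O(\log n)$ independent runs of Lemma 9. Also include one feasible path among the candidates, so that every iteration makes progress. With probability at least $1-1/n$, each of the at most $n^2$ iterations finds density $O(\alpha(\gamma+\log n))\,\mathrm{OPT}/m$. Sum as before. ∎

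## 7. Bounds in terms of $k$

**Proof of Theorem 3.** Start with unit demands and integer lengths. Use the greedy loop of Section 5, with $U,m,\lambda,P_i$ as there. It suffices to find density $O(\beta\lambda)$ for a common source and $O(\beta\lambda\sqrt m)$ in general. The ratios are then $O(\beta\kappa)$ and $O(\beta\kappa\sqrt k)$, and we take $h>1/\varepsilon$.

*Common source.* Apply Lemma 5 with price $2\lambda$. The output is nonempty by (1), since $\mathrm{opt}(U)\le\lambda m$.

*General sources.* Put $q=\lceil\sqrt m\rceil$ and $D=q\lambda$. For each vertex $r$, let $Y_i$ be a shortest $s_i$–$r$ walk with $\sigma+\delta\le D$, computed as in Section 2. Apply Lemma 5 with price $2D$ to the requests $(r,t_i,L_i-\ell(Y_i))$ for which $Y_i$ exists. Prepending the walks $Y_i$ to any nonempty output gives density at most $(2\beta+1)D$.

We show that some $r$ gives a nonempty output. If some $P_i$ has $\sigma+\delta\le D$, take $r=t_i$. The new request $i$ can then be routed for free, so by (1) it is served.

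Otherwise take the minimal prefix of each $P_i$ with $\sigma+\delta>D$. These prefixes have total weight more than $mD\ge q\,\mathrm{opt}(U)$. So some edge lies on the prefixes of a set $S$ of more than $q$ requests. Let $r$ be its tail. For $i\in S$, minimality shows that $Y_i$ exists and $\ell(Y_i)\le\ell(P_i[s_i,r])$. The paths $P_i[r,t_i]$ therefore route the new requests of $S$ at cost at most $\lambda m<D|S|$. By (1), the output is nonempty.

*Demands.* Round the positive demands up to powers of two, and treat each of the $O(g)$ demand values, including zero, separately. After multiplying $\delta$ by the common demand, each class is a unit-demand instance with optimum at most $2\,\mathrm{OPT}$.

*Rational lengths.* Delete the edges longer than $(\xi+n\eta)L_{\min}$, which lie on no feasible simple path. Put
$$\Delta=\theta L_{\min}/n,\qquad \ell'(e)=\lceil\ell(e)/\Delta\rceil,\qquad L_i'=L_i/\Delta+n.$$
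Rounding up creates no negative cycle, and feasible simple paths remain feasible. A path feasible in the new instance has original length at most $\Delta L_i'\le L_i+\theta|L_i|$. Finally, $|\ell'(e)|\le1+n(\xi+n\eta)/\theta$. The algorithms above run in time polynomial in $W$ and the input size, and their ratios do not depend on $W$. ∎

**Remark on the factor $g$.** With exponentially large demands, the single-source problem contains directed Steiner forest.

Take a Steiner forest instance with pairs $(s_j,t_j)$ for $1\le j\le k$, costs $\sigma$, and optimum $\mathrm{OPT}_0>0$. By adding pendant vertices and scaling, assume that the terminals are distinct, the costs are integers, and $\mathrm{OPT}_0\ge k$. Give the existing edges $\ell=\delta=0$, and put $Z=\sigma(E)+1$. Add a source $r$ and edges $rs_j$ with $\sigma=0$, $\ell=j$ and $\delta=Z^{-j}$. Give the request $(r,t_j,j)$ demand $Z^j$.

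Request $j$ cannot start with an edge of larger index. It pays $1$ to start with $rs_j$, and at least $Z>\sigma(E)$ to start with an edge of smaller index. So the new optimum is at most $\mathrm{OPT}_0+k\le2\,\mathrm{OPT}_0$. Every routing yields a Steiner forest solution of no greater cost, namely its own edges in $E$, or all of $E$. A single-source ratio $\tilde O(k^\varepsilon)$ independent of the demands would therefore give the same ratio for directed Steiner forest.
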